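\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\title{A Short Proof of the Double Commutant Theorem\\
       in Deformation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\LS}[1]{{#1}(\!(\lambda)\!)}
\newcommand{\im}{{\mathrm i}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\tr}{{\mathsf{tr}}}
\newcommand{\SP}[1]{\left\langle #1 \right\rangle}
\newcommand{\Loc}{{\mathfrak L}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ALR}{\mathcal A_{\mathsf{LR}}}
\newcommand{\wrep}{\varrho_{\mathrm{Weyl}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

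\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Waldmann's double commutant theorem states that the left and right
multiplications of a local star product on a connected symplectic
manifold generate an algebra whose strong completion consists of all
local operators. We give a short proof. It rests on the observation
that a $\LS{\mathbb C}$-linear operator on $\LS{C^\infty_0(M)}$ which
does not enlarge supports is automatically $\lambda$-adically
continuous. Completeness of the local operators is then immediate, for
nets as well as for sequences, and density follows by iterating one
identity modulo $\lambda$. The same argument covers the Schr\"odinger
representation and the $^*$-strong topology of a KMS functional.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{IntroSec}

In deformation quantization, as founded by Bayen, Flato, Fr{\o}nsdal,
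Lichnerowicz, and Sternheimer \cite{BFFLS78}, quantum observables are
formal series of functions on the classical phase space, multiplied by
a star product. Such products exist on every symplectic manifold by
the work of DeWilde and Lecomte \cite{DL83} and Fedosov \cite{Fed94}.
States enter through the formal GNS construction of Bordemann and
Waldmann \cite{BW98}, whose examples include the Schr\"odinger
representations on cotangent bundles \cite{BNW99} and the
representations of KMS functionals \cite{BRW98}.

Waldmann showed in \cite{Wal00} that the vectors of these
representations have supports, and he developed a theory of commutants
within the local operators. Its central result is a formal version of
von Neumann's double commutant theorem \cite[Thm.~6.6]{Wal00}: on a
connected symplectic manifold, the strong completion of the algebra
$\ALR$ generated by left and right multiplications is the algebra of
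all local operators, which is also the double commutant of $\ALR$.

The proof in \cite{Wal00}, the only one known to us, has two parts.
Density is obtained from Peetre's theorem by approximating a local
operator order by order with iterated commutators. Completeness is the
longer part. It needs a recursive construction which bounds the orders
of the members of a Cauchy sequence, an auxiliary `finite topology' on
the coefficients, and an induction which relates this topology to the
strong one \cite[Ex.~B.2, Prop.~B.4, Lem.~B.5]{Wal00}. This work is
needed because $\lambda$-adic continuity is made part of the
definition of a local operator over $\LS{\mathbb C}$, and continuity
has to be recovered in the limit.

Our point is that continuity follows from locality. Linearity and
locality obviously survive pointwise limits, so the whole completeness
argument can be replaced by one sum of bump functions. This device is
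familiar from the proof of Peetre's theorem
\cite{Pee59,Pee60,KMS93} and from other results on automatic
continuity, see Brown \cite{Bro14}, but we have not found its present
application in the literature. For density we keep Waldmann's two
ingredients, Peetre's theorem and the Hamiltonian vector fields, and
condense his induction into the usual Nakayama argument. As in
\cite{Wal00}, we quote Peetre's theorem. Beyond it the proof of the
main theorem uses only elementary facts.

The article is arranged as follows. Section~\ref{BasSec} fixes the
notation. In Section~\ref{LocSec} we prove automatic continuity and
deduce completeness. In Section~\ref{NeuSec} we prove density and
arrive at the double commutant theorem, Theorem~\ref{MainTheo}.
Section~\ref{ExSec}, which is not needed for that theorem, derives its
two companions for Schr\"odinger representations and KMS functionals.
Numbered references to \cite{Wal00} follow the arXiv version of March
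1999.

\section{Basic definitions}
\label{BasSec}

We begin with the spaces and operators which occur in the theorem.
Let $M$ be a second countable Hausdorff manifold of positive
dimension. (For a point the theorem is trivial, since all algebras in
question equal $\LS{\mathbb C}$.) Put
\begin{equation}
    V = C^\infty_0(M), \qquad \HH = \LS V, \qquad
    V_K = \{u \in V \mid \supp u \subseteq K\},
\end{equation}
where $K \subseteq M$ is closed. The coefficients of a formal Laurent
series $f$ are written $f^{(r)}$. Its \emph{order} $o(f)$ is the least
$r$ with $f^{(r)} \ne 0$, and $o(0) = +\infty$. The space $\HH$ is
complete for the $\lambda$-adic metric $2^{-o(f-g)}$. We regard
$f \in \HH$ as a function from $M$ to $\LS{\mathbb C}$, which defines
$\supp f$. This set need not be compact.

An operator $T$ on $V$ or on $\HH$ is \emph{local} if
$\supp Tf \subseteq \supp f$ for all $f$. Equivalently, $f|_U = 0$
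implies $Tf|_U = 0$ for every open set $U$. Let $\Loc$ be the algebra
of local $\mathbb C$-linear operators on $V$. We view smooth functions
and vector fields as elements of $\Loc$. A series $T \in \LS\Loc$ acts
on $\HH$ as a local $\LS{\mathbb C}$-linear operator, and it is
continuous because $o(Tf) \ge o(T) + o(f)$. Commutants are always
taken in $\LS\Loc$.

The \emph{strong operator topology} is the topology of pointwise
convergence on $\HH$. Thus a net $(T_i)$ is strongly convergent, or
strongly Cauchy, if $(T_i f)$ is $\lambda$-adically convergent, or
Cauchy, for every $f \in \HH$.

A \emph{local star product} on a symplectic manifold $M$ is an
associative $\mathbb C[[\lambda]]$-bilinear product on
$C^\infty(M)[[\lambda]]$, given for $a, b \in C^\infty(M)$ by
$a * b = \sum_{r \ge 0} \lambda^r M_r(a,b)$, such that
\begin{equation}
\label{StarDef}
    M_0(a,b) = ab, \qquad M_1(a,b) - M_1(b,a) = \im\{a,b\},
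\end{equation}
and $\supp M_r(a,b) \subseteq \supp a \cap \supp b$ for all $r$. For
$a \in \LS{C^\infty(M)}$ the operators $\mathsf L_a f = a * f$ and
$\mathsf R_a f = f * a$ belong to $\LS\Loc$. The
$\LS{\mathbb C}$-algebra generated by all of them is denoted by
$\ALR$.

The following classical result is also proved in
\cite[Sect.~19]{KMS93}.

\begin{theorem}[Peetre \cite{Pee59,Pee60}]
\label{PeetreTheo}
Let $P \in \Loc$. Every point of $M$ has a coordinate neighborhood $U$
with finitely many functions $a_\alpha \in C^\infty(U)$ such that
$Pu = \sum_\alpha a_\alpha \partial^\alpha u$ on $U$ for all
$u \in V$.
\end{theorem}

\section{Locality and $\lambda$-adic continuity}
\label{LocSec}

No star product is involved in this section. We show that $\LS\Loc$
can be described without any reference to continuity.

\begin{proposition}
\label{AutoProp}
Every local $\LS{\mathbb C}$-linear operator $T : \HH \to \HH$
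belongs to $\LS\Loc$.
\end{proposition}

\begin{proof}
We claim that $o(Tf)$ is bounded from below for $f \in V[[\lambda]]$.
If not, there are $f_n \in V[[\lambda]]$ and $x_n \in M$ with
\begin{equation}
\label{BadPoints}
    o\bigl((Tf_n)(x_n)\bigr) < -2n, \qquad n \ge 1.
\end{equation}
This is an open condition on $x_n$, so the $x_n$ can be chosen
distinct. It also persists when we pass to a subsequence and renumber.
Hence we may assume that $(x_n)$ either has no accumulation point or
converges to a point which is not one of its terms. In a metric for
$M$ each $x_n$ then has positive distance from the set of the other
terms, so the $x_n$ have pairwise disjoint open neighborhoods $U_n$.
Take $\chi_n \in C^\infty_0(U_n)$ equal to $1$ near $x_n$ and put
\begin{equation}
    f = \sum_{n \ge 1} \lambda^n \chi_n f_n .
\end{equation}
Each coefficient of $f$ is a finite sum, whence
$f \in V[[\lambda]]$. Near $x_n$ we have $f = \lambda^n f_n$, and
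locality gives $(Tf)(x_n) = \lambda^n (Tf_n)(x_n)$. By
(\ref{BadPoints}) this forces $o(Tf) < -n$ for every $n$, which is
impossible for a Laurent series.

So there is an $m$ with $o(Tf) \ge o(f) - m$ for all $f \in \HH$, and
$T$ is continuous. Define $T^{(r)} \in \Loc$ by
$Tu = \sum_{r \ge -m} \lambda^r T^{(r)} u$ for $u \in V$. The
continuous operators $T$ and $\sum_r \lambda^r T^{(r)}$ agree on the
dense subspace $V[\lambda, \lambda^{-1}]$, and hence on $\HH$.
\end{proof}

\begin{corollary}
\label{CompleteCor}
Every strong Cauchy net in $\LS\Loc$ converges strongly to an element
of $\LS\Loc$.
\end{corollary}

\begin{proof}
Since $\HH$ is complete, the net has a pointwise limit $T$. This limit
is $\LS{\mathbb C}$-linear, and it is local because the elements of
$\HH$ vanishing on a given open set form a closed subspace. Now apply
Proposition~\ref{AutoProp}.
\end{proof}

\section{Strong density and the double commutant theorem}
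\label{NeuSec}

We turn to the approximation of local operators. For a
$\LS{\mathbb C}$-subalgebra $\A \subseteq \LS\Loc$ put
$\A_0 = \A \cap \Loc[[\lambda]]$. The classical limit
$\cl(A) = A^{(0)}$ is multiplicative on $\Loc[[\lambda]]$, so
$\cl(\A_0)$ is a subalgebra of $\Loc$. Only the following property of
$\ALR$ will be used.

\begin{definition}
We call $\A$ transitive if $\cl(\A_0)$ contains $C^\infty(M)$ and a
set of vector fields which spans every tangent space of $M$.
\end{definition}

\begin{lemma}
\label{ClassLem}
If $\A$ is transitive, then $\chi P \in \cl(\A_0)$ for all
$\chi \in V$ and $P \in \Loc$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\chi$ is supported in a
chart $U$ as in Theorem~\ref{PeetreTheo}, on which some vector fields
$X_1, \ldots, X_d \in \cl(\A_0)$ form a frame. Expressing the
coordinate derivatives in this frame and using the Leibniz rule, we
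write $P$ on $U$ as a finite sum of terms
$b\, X_{i_1} \cdots X_{i_k}$ with $b \in C^\infty(U)$ and $k \ge 0$.
Each $\chi b$ extends by zero to a smooth function on $M$. Thus
$\chi P$ is a sum of products of elements of $\cl(\A_0)$.
\end{proof}

\begin{proposition}
\label{DenseProp}
If $\A$ is transitive, then every $T \in \LS\Loc$ is the strong limit
of a sequence in $\A$.
\end{proposition}

\begin{proof}
For compact $K$ put
$\mathcal I_K = \{Z \in \Loc[[\lambda]] \mid Z V_K = 0\}$, and take
$\chi \in V$ equal to $1$ on $K$. In the decomposition
$P = \chi P + (1-\chi)P$ of an operator $P \in \Loc$, the first term
lies in $\cl(\A_0)$ by the lemma, and the second lies in
$\mathcal I_K$ by locality. Hence
$\Loc[[\lambda]] = \A_0 + \mathcal I_K + \lambda \Loc[[\lambda]]$.
Both $\A_0$ and $\mathcal I_K$ are $\mathbb C[[\lambda]]$-modules, so
substituting this identity into itself gives
\begin{equation}
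\label{Nakayama}
    \Loc[[\lambda]] = \A_0 + \mathcal I_K + \lambda^n \Loc[[\lambda]]
    \qquad \text{for all } n \ge 1.
\end{equation}

After multiplying by a power of $\lambda$ we may assume
$T \in \Loc[[\lambda]]$. Fix compact sets
$K_1 \subseteq K_2 \subseteq \cdots$ whose interiors cover $M$. By
(\ref{Nakayama}) there are $A_n \in \A_0$ with
\begin{equation}
\label{Approx}
    (T - A_n) V_{K_n} \subseteq \lambda^n V[[\lambda]].
\end{equation}
Let $f \in V[[\lambda]]$ and $m \ge 1$. For all sufficiently large
$n \ge m$ the coefficients $f^{(0)}, \ldots, f^{(m-1)}$ lie in
$V_{K_n}$. Since $o(T - A_n) \ge 0$, we then get
$o((T - A_n) f) \ge m$ from (\ref{Approx}). Thus $A_n f \to Tf$, and
by linearity the same holds for all $f \in \HH$.
\end{proof}

The commutant can be read off from this.

\begin{corollary}
\label{CommCor}
If $\A$ is transitive and $M$ is connected, then
$\A' = \LS{\mathbb C}\,\id$ and hence $\A'' = \LS\Loc$.
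\end{corollary}

\begin{proof}
An element of $\A'$ is continuous, so it commutes with strong limits
from $\A$ and in particular with $\Loc$. Each of its coefficients $C$
therefore commutes with $\Loc$. If $\chi \in V$ equals $1$ on an open
set $U$, then $Cu = C(u\chi) = u\,C\chi$ on $U$ for all $u \in V$.
Thus $C$ is multiplication by a smooth function $c$. Since
$Xc = [X, C] = 0$ for all vector fields $X$, this function is
constant.
\end{proof}

We can now prove Waldmann's theorem \cite[Lem.~6.5, Thm.~6.6]{Wal00}.

\begin{theorem}
\label{MainTheo}
Let $*$ be a local star product on a connected symplectic manifold
$M$. Then the completion of $\ALR$ in the strong operator topology is
$\LS\Loc = \ALR''$. This holds whether the completion is formed with
sequences or with nets.
\end{theorem}

\begin{proof}
For $a \in C^\infty(M)$ the operators $\mathsf L_a$ and
$(\im\lambda)^{-1}(\mathsf L_a - \mathsf R_a)$ lie in
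$\ALR \cap \Loc[[\lambda]]$. By (\ref{StarDef}) their classical limits
are $a$ and $\{a, \cdot\,\}$. On a symplectic manifold the Hamiltonian
vector fields span every tangent space, so $\ALR$ is transitive. Hence
$\ALR$ is sequentially dense in $\LS\Loc$ by
Proposition~\ref{DenseProp}. This space is complete by
Corollary~\ref{CompleteCor} and equals $\ALR''$ by
Corollary~\ref{CommCor}.
\end{proof}

Connectedness was used only to identify the double commutant. The
conclusion is slightly stronger than in \cite{Wal00}, where
completeness is established for sequences. Moreover, by
Proposition~\ref{AutoProp} the completion contains every local
$\LS{\mathbb C}$-linear operator on $\HH$, with no continuity
assumed.

\section{Applications to GNS representations}
\label{ExSec}

\subsection*{Schr\"odinger representations}

Let $Q$ be a connected manifold with a torsion-free connection and a
positive density $\mu$, and let $\pi : T^*Q \to Q$ be its cotangent
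bundle. These data determine a Weyl ordered star product on $T^*Q$ and
its Schr\"odinger representation $\wrep$ on $\LS{C^\infty_0(Q)}$ by
Laurent series of differential operators \cite{BNW99}. We need only
two special cases of the formula for $\wrep$, recalled in
\cite[Eq.~(5.15)]{Wal00}:
\begin{equation}
\label{WeylRep}
    \wrep(\pi^* a) = a, \qquad
    \wrep(\hat X) = \frac{\lambda}{\im}
    \Bigl(X + \tfrac12 \operatorname{div}_\mu X\Bigr).
\end{equation}
Here $a \in C^\infty(Q)$, and $\hat X$ is the fiberwise linear
function on $T^*Q$ defined by a vector field $X$ on $Q$. We recover
\cite[Thm.~6.9]{Wal00}.

\begin{theorem}
The strong completion of $\wrep(\LS{C^\infty(T^*Q)})$ is the algebra
of all local operators on $\LS{C^\infty_0(Q)}$, and it coincides with
the double commutant.
\end{theorem}

\begin{proof}
By (\ref{WeylRep}) the image of $\wrep$ contains all functions and all
vector fields on $Q$, so it is transitive. Apply
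Corollary~\ref{CompleteCor}, Proposition~\ref{DenseProp}, and
Corollary~\ref{CommCor} with $Q$ in place of $M$.
\end{proof}

\subsection*{KMS functionals}

Let $(M,*)$ be as in Theorem~\ref{MainTheo}, and assume
$\cc{a * b} = \cc b * \cc a$, where $\cc\lambda = \lambda$. Let
$\tr : \HH \to \LS{\mathbb C}$ be a normalized positive trace, see
\cite{NT95,BRW98}. This is a real, continuous,
$\LS{\mathbb C}$-linear functional with $\tr(a * f) = \tr(f * a)$,
whose value on $u \in V$ is $\int_M u\,\Omega + O(\lambda)$, where
$\Omega$ is the Liouville measure. For a real Hamiltonian
$H \in C^\infty(M)[[\lambda]]$ and $\beta \in \mathbb R$, the star
exponential $E = \operatorname{Exp}(-\beta H)$ is real and
$*$-invertible, with $E^{(0)} = \exp(-\beta H^{(0)}) > 0$. The GNS
space of the KMS functional $f \mapsto \tr(E * f)$ is $\HH$ with the
Hermitian product $\SP{f,g} = \tr(E * \cc f * g)$. Looking at lowest
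orders we find
\begin{equation}
\label{OrderProd}
    o\bigl(\SP{f,g}\bigr) \ge o(f) + o(g), \qquad
    o\bigl(\SP{g,g}\bigr) = 2\,o(g).
\end{equation}
The trace property gives $\mathsf L_a^* = \mathsf L_{\cc a}$ and
$\mathsf R_a^* = \mathsf R_{E * \cc a * E^{-1}}$, so $\ALR$ is closed
under adjoints.

Convergence in the \emph{$^*$-strong topology} means strong
convergence of the operators and of their adjoints. The next theorem
contains \cite[Cor.~6.8]{Wal00} and shows in addition that adjoints
always exist.

\begin{theorem}
For a KMS functional as above, every $T \in \LS\Loc$ has an adjoint in
$\LS\Loc$, and the $^*$-strong completion of $\ALR$ is $\LS\Loc$.
\end{theorem}

\begin{proof}
We first show that, for $B \in \ALR$ and closed $K \subseteq M$,
\begin{equation}
\label{AdjSmall}
    B V_K \subseteq \lambda^n V[[\lambda]]
    \quad \Longrightarrow \quad
    B^* V_K \subseteq \lambda^n V[[\lambda]].
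\end{equation}
Let $u \in V_K$ and $g = B^* u$. Since $B^*$ is local, all
coefficients of $g$ lie in $V_K$, whence $o(Bg) \ge n + o(g)$. By
(\ref{OrderProd}) we have
$2\,o(g) = o(\SP{u, Bg}) \ge n + o(g)$, and so $o(g) \ge n$.

Now let $T \in \Loc[[\lambda]]$, which is no restriction, and take
$A_n \in \ALR \cap \Loc[[\lambda]]$ as in (\ref{Approx}). The case
$K = M$, $n = 0$ of (\ref{AdjSmall}) shows that all adjoints of these
operators lie in $\Loc[[\lambda]]$. Applied to $B = A_l - A_n$ with
$l \ge n$, it gives
$(A_l^* - A_n^*) V_{K_n} \subseteq \lambda^n V[[\lambda]]$. The
estimate following (\ref{Approx}) now shows that $(A_n^*)$ is strongly
Cauchy. By Corollary~\ref{CompleteCor} it has a limit
$S \in \LS\Loc$. The Hermitian product is continuous by
(\ref{OrderProd}), so $\SP{A_n^* f, g} = \SP{f, A_n g}$ yields
$S = T^*$. Thus $A_n \to T$ in the $^*$-strong topology.

Finally, if $(T_i)$ is a $^*$-strong Cauchy net in $\LS\Loc$, then
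$(T_i)$ and $(T_i^*)$ have strong limits in $\LS\Loc$ by
Corollary~\ref{CompleteCor}. These limits are adjoint to each other,
again by continuity of the Hermitian product. Hence $\LS\Loc$ is
$^*$-strongly complete.
\end{proof}

\end{document}
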